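# A short proof of quality control for pattern counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcussen, Rubinfeld and Sudan proved that poly$(k/\varepsilon)$ queries and time suffice to accept a random sequence while rejecting every sequence with an atypical count of a given length-$k$ pattern. They also proved superlinear query lower bounds. We give a short, elementary proof of both halves of their theorem, for permutation patterns and for words. The algorithm is a Kolmogorov–Smirnov test, and its soundness rests on a one-paragraph induction. The proof also improves their bounds.

## 1. Introduction

### The problem

The input is a sequence $x\in V^n$, accessed by querying entries, and $p$ is a distribution on $V$. There are two settings.

* **Permutations.** Here $V=\mathbb R$ and $p$ is non-atomic. A pattern of length $\ell$ is a permutation $\pi$ of $[\ell]$. A tuple $(v_1,\dots,v_\ell)$ *matches* $\pi$ if $v_r<v_s\iff\pi(r)<\pi(s)$ for all $r,s$. Put $w(\pi)=1/\ell!$.
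* **Words.** Here $V=[m]$ with $m\ge2$, and $p_{\min}=\min_v p(v)>0$. A pattern is a word $\pi\in[m]^\ell$, and a tuple *matches* $\pi$ if it equals $\pi$. Put $w(\pi)=\prod_r p(\pi(r))$.

Let $C_\pi(x)$ be the number of index tuples $i_1<\dots<i_\ell$ such that $(x_{i_1},\dots,x_{i_\ell})$ matches $\pi$. Dividing by its expectation under $p^{\otimes n}$ gives
$$\rho_\pi(x)=\frac{C_\pi(x)}{\binom n\ell w(\pi)}.$$

A *quality control algorithm* [6, 7] for $\pi$ must satisfy two conditions.

* **Completeness.** For large $n$, it accepts $x\sim p^{\otimes n}$ with probability $1-o(1)$. As in [7], $o(1)$ tends to zero as the running time bound grows.
* **Soundness.** For every $n$, it rejects each $x$ with $|\rho_\pi(x)-1|>\varepsilon$ with probability at least $2/3$.

Throughout, $0<\varepsilon\le1$. Arithmetic operations and comparisons have unit cost.

### Previous and new results

The main results of Marcussen, Rubinfeld and Sudan are Theorems 1.4 and 1.6 of [7], made quantitative in Sections 3 and 4 of that paper. To my knowledge, theirs are the best previous bounds and the only previous proof. In the table, $k$ is the pattern length and $\delta>0$ is any constant.

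| | [7] | This paper |
|---|---|---|
| Permutations: queries and time | $O(k^8\varepsilon^{-5}\log(k/\varepsilon))$ | $\tilde O(k^6\varepsilon^{-2})$ |
| Lower bound, every permutation | $\Omega(k^{3/2-\delta})$ | $\Omega(k^2\varepsilon^{-2})$ |
| Lower bound, increasing permutation | $\Omega(k^{2-\delta})$ | $\Omega(k^{5/2}\varepsilon^{-2})$ |
| Words: queries | $\tilde O(k^5\varepsilon^{-2}p_{\min}^{-2})$ | $\tilde O(k^4\varepsilon^{-2}p_{\min}^{-2})$ |
| Words: time | $\tilde O(k^7\varepsilon^{-2}p_{\min}^{-2})$ | $\tilde O(k^4\varepsilon^{-2}p_{\min}^{-2})$ |
| Lower bound, some word | $\Omega(k^2\varepsilon^{-2}p_{\min}^{-1})$ | the same |

Set $L=k^2$ for permutations and $L=k/p_{\min}$ for words.

**Theorem 1.** *Let $0<\beta\le1/3$, $T=\lceil144kL/\varepsilon\rceil$ and $N=T^2\lceil\ln(2T/\beta)\rceil$. There is a nonadaptive algorithm, using at most $2N$ queries and $O(N\log N)$ time, with the following properties.*

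1. *If $n\ge N$, it accepts $x\sim p^{\otimes n}$ with probability at least $1-\beta$.*
2. *For every $n$ and $x$, if some pattern $\pi$ of length at most $k$ has $|\rho_\pi(x)-1|>\varepsilon$, it rejects with probability at least $1-\beta$.*

*For permutations, the algorithm only compares entries and need not know $p$.*

Taking $\beta=1/T$ gives the upper bounds in the table.

**Theorem 2.** *Let $\pi$ have length $k$. Suppose a possibly adaptive algorithm makes at most $t$ queries, accepts $x\sim p^{\otimes n}$ with probability at least $2/3$, and rejects each $x\in V^n$ with $\rho_\pi(x)>1+\varepsilon$ with probability at least $2/3$.*

1. *If $\pi$ repeats a least likely letter $k\ge2$ times and $np_{\min}\ge80k^2/\varepsilon^2$, then $t\ge k^2/(128\varepsilon^2p_{\min})$.*
2. *If $\pi$ is any permutation, $k$ is at least an absolute constant, and $n$ is sufficiently large, then $t=\Omega(k^2/\varepsilon^2)$. For the increasing permutation, $t=\Omega(k^{5/2}/\varepsilon^2)$.*

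The separate results of [7] on worst-case approximate counting are not considered here.

### What is simpler

The upper bounds in [7] first show that a wrong pattern count in the input leaves a wrong subpattern count in a random sample. This uses "exponentially robust quasirandomness" and a bounded-differences inequality with an exceptional set. The counts in the sample are then checked, by a jumbledness condition for permutations and by dynamic programming for words.

We never consider pattern counts in the sample. The sample only estimates a distribution function, for which Hoeffding's inequality suffices. One deterministic counting lemma, covering both settings, is then applied to the *input*. For the permutation lower bound, Jensen's inequality replaces the planted runs and Stirling estimates of [7].

It is known that small discrepancy controls pattern counts. For normalized discrepancy $\delta$, Cooper [1, Section 4] obtains additive error $4e^{2k}\delta n^k$ for permutations. Hàn, Kiwi and Pavez-Signé [2, Theorem 1] obtain $5\delta n^k$ for binary words. These bounds give small relative error only when $\delta\le k^{-\Omega(k)}$. Lemma 3 shows that polynomially small $\delta$ is enough.

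The proof of that lemma replaces one factor at a time, as in the counting lemma for graph limits [5], and views sequences as measures, as in [4]. The additional observation is that the error in each replacement is controlled by the count of a shorter pattern, so induction bounds it. The construction for Theorem 2(1) is that of [7].

Besides Chebyshev's and Jensen's inequalities, we use the following standard tools.

* **Hoeffding's inequality** [3]. An average of $M$ independent $\{0,1\}$-valued variables differs from its mean by $\eta$ or more with probability at most $2e^{-2M\eta^2}$.
* **Relative entropy.** We use the chain rule and Pinsker's inequality, $d_{\rm TV}\le\sqrt{D_{\rm KL}/2}$.

## 2. The counting lemma

We work with probability measures on $(0,1]\times V$. Let $\lambda=\mathrm{Unif}(0,1]\times p$, and let $\mu_x$ be uniform on the $n$ points $(i/n,x_i)$. Write
$$F_\mu(u,v)=\mu\{(u',v'):u'\le u,\ v'\le v\},\qquad \|\mu-\nu\|=\sup|F_\mu-F_\nu|.$$
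A *rectangle* is a product of two intervals of any kind, including single points. By inclusion–exclusion, taking limits at open endpoints, every rectangle $R$ satisfies
$$|\mu(R)-\lambda(R)|\le4\|\mu-\lambda\|.\tag{1}$$

A list of points $(u_1,v_1),\dots,(u_\ell,v_\ell)$ *forms* $\pi$ if $u_1<\dots<u_\ell$ and $(v_1,\dots,v_\ell)$ matches $\pi$. Independent points drawn from $\lambda$ form $\pi$ with probability $z(\pi)=w(\pi)/\ell!$. The empty pattern is always formed and has $z=1$.

Let $\pi'$ be obtained from a pattern $\pi$ of length $\ell\le k$ by deleting its $r$th entry, and re-ranking if $\pi$ is a permutation. The ratio $z(\pi')/z(\pi)$ equals $\ell^2$ for permutations and $\ell/p(\pi(r))$ for words. In both cases,
$$z(\pi')\le Lz(\pi).\tag{2}$$

**Lemma 3.** *Let $\delta=4\|\mu-\lambda\|$ and $e_j=(1+L\delta)^j-1$. Let $\pi$ have length $\ell\le k$. Draw a list of $\ell$ independent points, any specified $j$ of them from $\mu$ and the rest from $\lambda$. The probability that they form $\pi$ is within $e_jz(\pi)$ of $z(\pi)$.*

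*Proof.* We induct on $j$, for all patterns at once. The case $j=0$ is the definition of $z$.

Suppose the $r$th point has law $\mu$, let $\pi'$ be $\pi$ with its $r$th entry deleted, and condition on the other points. If they do not form $\pi'$, the list cannot form $\pi$. If they do, the list forms $\pi$ exactly when the $r$th point lies in a certain rectangle. Indeed, $u_r$ must lie strictly between $u_{r-1}$ and $u_{r+1}$. For words, $v_r$ must equal $\pi(r)$. For permutations, $v_r$ must lie strictly between the values assigned to ranks $\pi(r)-1$ and $\pi(r)+1$. A missing neighbour imposes no constraint.

By (1), changing the law of the $r$th point to $\lambda$ therefore changes the probability of forming $\pi$ by at most
$$\delta\Pr[\text{the other points form }\pi']\le\delta(1+e_{j-1})z(\pi')\le L\delta(1+e_{j-1})z(\pi).$$
Here we used the induction hypothesis for $\pi'$, and then (2). After the change, the probability is within $e_{j-1}z(\pi)$ of $z(\pi)$, again by induction. Finally, $e_{j-1}+L\delta(1+e_{j-1})=e_j$. ∎

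**Corollary 4.** *If $n\ge3k^2/\varepsilon$ and $\|\mu_x-\lambda\|\le\varepsilon/(16kL)$, then $|\rho_\pi(x)-1|\le\varepsilon$ for every pattern $\pi$ of length $\ell\le k$.*

*Proof.* Independent points from $\mu_x$ form $\pi$ with probability
$$\frac{C_\pi(x)}{n^\ell}=\kappa\,\rho_\pi(x)\,z(\pi),\qquad\text{where }\ \kappa=\prod_{i=0}^{\ell-1}\Big(1-\frac in\Big)\in[1-\varepsilon/3,\,1].$$
Lemma 3 with $j=\ell$ gives $|\kappa\rho_\pi(x)-1|\le \exp(\varepsilon/4)-1\le\varepsilon/3$. Hence
$$1-\varepsilon/3\le\rho_\pi(x)\le\frac{1+\varepsilon/3}{1-\varepsilon/3}\le1+\varepsilon.\qquad∎$$

Nothing here requires the entries of $x$ to be distinct.

## 3. The algorithm: proof of Theorem 1

First suppose that $p$ is known. For permutations, choose quantiles $q_1<\dots<q_{T-1}$ with $p((-\infty,q_j])=j/T$, and put $q_T=+\infty$. For words, put $q_j=j$ for $j\in[m]$, and note that $m\le1/p_{\min}\le T$.

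Let $\Gamma$ be the grid of points $(i/T,q_j)$ with $i\in[T]$, so $|\Gamma|\le T^2$. Write $\|\mu-\nu\|_\Gamma=\max_\Gamma|F_\mu-F_\nu|$.

> **Test.** If $n<N$, reject. Otherwise draw $N$ independent points from $\mu_x$ by querying uniformly random positions. Let $\hat\mu$ be their empirical distribution. Accept if and only if $\|\hat\mu-\lambda\|_\Gamma\le6/T$.

Binning the sample and taking prefix sums implements this in time $O(N\log T+T^2)$.

**Rounding.** Every $\mu$ satisfies
$$\|\mu-\lambda\|\le\|\mu-\lambda\|_\Gamma+2/T.\tag{3}$$
To see this, round a point $(u,v)$ down and up to the grid. We allow the coordinates $u=0$ and $v=-\infty$, where both distribution functions vanish; letters need no rounding. The values of $F_\lambda$ at the two rounded points differ by at most $2/T$. Since $F_\mu$ and $F_\lambda$ are monotone, (3) follows.

**Sampling.** Let $n\ge N$. By Hoeffding's inequality, an average of at least $N$ independent indicators deviates from its mean by $1/T$ or more with probability at most $\beta/(3T^2)$. By a union bound over $\Gamma$, each of the following fails with probability at most $\beta/3$.

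* **(A)** For a fixed input $x$: $\ \|\hat\mu-\mu_x\|_\Gamma\le1/T$.
* **(B)** For $x\sim p^{\otimes n}$: $\ \|\mu_x-\lambda\|_\Gamma\le2/T$.

For (B), note that $F_{\mu_x}(u,v)$ is an average of $n$ independent indicators. Its mean is $\frac{\lfloor un\rfloor}{n}\,p((-\infty,v])$, which is within $1/n\le1/T$ of $F_\lambda(u,v)$.

**Completeness.** If (A) and (B) hold, then $\|\hat\mu-\lambda\|_\Gamma\le3/T$, and the test accepts.

**Soundness.** If (A) holds and the test accepts, then (3) gives
$$\|\mu_x-\lambda\|\le\frac{1+6+2}{T}\le\frac{\varepsilon}{16kL}.$$
Also $n\ge N\ge3k^2/\varepsilon$. By Corollary 4, every pattern of length at most $k$ has $|\rho_\pi(x)-1|\le\varepsilon$. So any other input is rejected whenever (A) holds.

**Permutations with unknown $p$.** The test compares $F_{\hat\mu}(i/T,q_j)$ with $ij/T^2$, so it uses $p$ only through the quantiles. Query $x_1,\dots,x_N$ as well, and reject if two of them are equal. Otherwise sort them and, for $j<T$, replace $q_j$ by the $(jN/T)$th smallest, $\hat q_j$.

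For fixed $x$, the $\hat q_j$ are the quantiles of some non-atomic distribution. Since $\rho_\pi$ does not depend on $p$, the soundness proof applies unchanged.

Now let $x\sim p^{\otimes n}$. Except with probability $\beta/3$, for every $j$ the fraction of $x_1,\dots,x_N$ that are at most $q_j$ differs from $j/T$ by less than $1/T$. Then $q_{j-1}<\hat q_j\le q_{j+1}$ for $j<T$, where $q_0=-\infty$. Combine this with (A) for the new grid, and with (B) and (3) for the old grid. With probability at least $1-\beta$, every point $(i/T,\hat q_j)$ of the new grid satisfies
$$\Big|F_{\hat\mu}-\frac{ij}{T^2}\Big|\le|F_{\hat\mu}-F_{\mu_x}|+|F_{\mu_x}-F_\lambda|+\Big|F_\lambda-\frac{ij}{T^2}\Big|\le\frac{1+4+1}{T},$$
and the test accepts. ∎

## 4. Lower bounds: proof of Theorem 2

All three bounds use the same construction. Choose sets $A_1,\dots,A_n\subseteq V$ with $p(A_i)\le a$, and choose $0<\theta\le1/a$. Let $y$ have independent entries, where the density of $y_i$ with respect to $p$ is
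$$f_i=1+\theta\big(\mathbf 1_{A_i}-p(A_i)\big).$$

**Lemma 5.** *If $\Pr[\rho_\pi(y)>1+\varepsilon]\ge9/10$, then $t\ge1/(8\theta^2a)$.*

*Proof.* The algorithm rejects $y$ with probability at least $3/5$, and rejects $x\sim p^{\otimes n}$ with probability at most $1/3$. So the laws of its two transcripts, including its coins, are at total variation distance more than $1/4$. Each query to a new position $i$ contributes relative entropy
$$\int f_i\ln f_i\,dp\le\int f_i(f_i-1)\,dp=\theta^2p(A_i)(1-p(A_i))\le\theta^2a.$$
The chain rule and Pinsker's inequality give $1/4\le\sqrt{t\theta^2a/2}$. ∎

### Words

Let $b$ be the repeated letter. Take $A_i=\{b\}$, $a=p_{\min}\le1/2$ and
$$\theta=\frac{2\varepsilon}{k(1-a)}\le\frac{4\varepsilon}{k}\le\frac1a.$$
Put $M=na\ge80k^2/\varepsilon^2$. The number $K$ of occurrences of $b$ in $y$ is binomial, with mean $M(1+2\varepsilon/k)$ and variance at most $2M$. By Chebyshev's inequality, with probability at least $1-8k^2/(M\varepsilon^2)\ge9/10$,
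$$K>M\Big(1+\frac{3\varepsilon}{2k}\Big)\ge M\Big(1+\frac\varepsilon k\Big)+k.$$
In that case
$$\rho_\pi(y)=\frac{\binom Kk}{\binom nka^k}\ge\Big(\frac{K-k}{M}\Big)^k>1+\varepsilon.$$
Lemma 5 proves part 1.

### Permutations

We may take $p$ uniform on $[0,1]$. For general $p$, pull the sets $A_i$ back by the distribution function of $p$. This map sends $p$ to the uniform law and almost surely preserves the order of the entries. Put $c=2^{-13}$ and assume $k\ge8/c^2$; we have not optimized constants.

Let $X_1<\dots<X_k$ and $Y_1<\dots<Y_k$ be two independent sorted samples of $k$ uniform numbers. The points $Z_r=(X_r,Y_{\pi(r)})$ are a random copy of $\pi$. We first find a region that these points favour, and then bias $y$ towards it.

**Step 1: the region.** We construct a finite union of rectangles $A\subseteq[0,1]^2$ such that
$$g(A):=\frac1k\sum_{r=1}^k\Pr[Z_r\in A]-\operatorname{area}(A)\ge c.$$
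The $j$th uniform order statistic has mean $j/(k+1)$ and variance
$$\frac{j(k+1-j)}{(k+1)^2(k+2)}\le\min\Big\{\frac1{4k},\frac j{k^2}\Big\}.$$

Fix $s\in[k]$. For each $r$ with $\pi(r)\le s$, take the box centred at $\mathbb EZ_r$ with half-width $1/\sqrt k$ and half-height $2\sqrt s/k$. By Chebyshev's inequality in each coordinate, it contains $Z_r$ with probability at least $1/2$. Let $A$ be the union of these $s$ boxes, intersected with the unit square. Then
$$g(A)\ge\frac s{2k}-\operatorname{area}(A),\qquad\operatorname{area}(A)\le8(s/k)^{3/2}.$$

* For arbitrary $\pi$, take $s=\lfloor k/1024\rfloor$. Then $g(A)\ge s/(4k)\ge c$. Put $a=1$.
* For increasing $\pi$, take $s=k$. Then $A$ lies in the band $|u-v|\le3/\sqrt k$. Its vertical sections have length at most $a=6/\sqrt k$, and $g(A)\ge1/2-a\ge c$.

**Step 2: the bias.** Let $A_i=\{v:(i/n,v)\in A\}$ and $\theta=4\varepsilon/(ck)\le c/2$. Let $I_1<\dots<I_k$ be a uniformly random $k$-subset of $[n]$, independent of the $Y_j$. The vector $(Y_{\pi(1)},\dots,Y_{\pi(k)})$ is uniform on the set of tuples matching $\pi$, which has volume $1/k!$. Hence
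$$\mathbb E\rho_\pi(y)=\mathbb E\prod_{r=1}^kf_{I_r}(Y_{\pi(r)}).$$
Apply Jensen's inequality, and then $\ln(1+h)\ge h-h^2$ for $|h|\le1/2$. This gives
$$\ln\mathbb E\rho_\pi(y)\ge\theta\sum_{r=1}^k\Pr\big[(I_r/n,Y_{\pi(r)})\in A\big]-\frac{\theta k}{n}\sum_{i=1}^np(A_i)-k\theta^2.$$
As $n\to\infty$, $I_r/n$ converges in distribution to $X_r$, and $\frac1n\sum_ip(A_i)\to\operatorname{area}(A)$. Since the boundary of $A$ has area zero, the right side tends to
$$k\theta\,(g(A)-\theta)\ge k\theta c/2=2\varepsilon.$$
Thus $\liminf_n\mathbb E\rho_\pi(y)\ge1+2\varepsilon$.

Finally, $\rho_\pi(y)$ is an average, over the $k$-subsets of $[n]$, of variables in $[0,k!]$. Variables on disjoint subsets are independent, and two random $k$-subsets meet with probability at most $k^2/n$. Therefore
$$\operatorname{Var}\rho_\pi(y)\le(k!)^2k^2/n\to0,$$
and so $\Pr[\rho_\pi(y)>1+\varepsilon]\to1$. For large $n$, Lemma 5 gives
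$$t\ge\frac{c^2k^2}{128\,\varepsilon^2a}.$$
The choices $a=1$ and $a=6/\sqrt k$ give the two bounds in part 2. ∎

## References

1. J. N. Cooper, *Quasirandom permutations*, J. Combin. Theory Ser. A 106 (2004). arXiv:math/0211001.
2. H. Hàn, M. Kiwi and M. Pavez-Signé, *Quasi-random words and limits of word sequences*, European J. Combin. 98 (2021). arXiv:2003.03664.
3. W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963).
4. C. Hoppen, Y. Kohayakawa, C. G. Moreira, B. Ráth and R. M. Sampaio, *Limits of permutation sequences*, J. Combin. Theory Ser. B 103 (2013). arXiv:1103.5844.
5. L. Lovász and B. Szegedy, *Limits of dense graph sequences*, J. Combin. Theory Ser. B 96 (2006).
6. C. Marcussen, R. Rubinfeld and M. Sudan, *Quality control in sublinear time: a case study via random graphs*, arXiv:2508.16531 (2025).
7. C. Marcussen, R. Rubinfeld and M. Sudan, *Quality control algorithms for pattern counting*, arXiv:2608.03439 (2026).
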